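\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\figurename}{Fig.}

\begin{document}

\title{Two-Sided Boundary Labeling by Rook Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  An instance of \emph{Two-Sided Boundary Labeling with Adjacent Sides}
  consists of $n$ sites in a rectangle and at most $n$ labels along two
  sides that share a corner. Every label must be joined to a site of its
  own by a rectilinear path with one bend, and no two paths may meet.
  Kindermann, Niedermann, Rutter, Schaefer, Schulz, and Wolff proved that
  $O(n^2)$ time and $O(n)$ space suffice to find such paths or to report
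  that there are none.

  We give a short, self-contained proof of this theorem. An instance is
  solvable exactly if a rook can cross a certain table of counts
  monotonically, stopping only at non-negative entries. One scan of the
  table finds the rook's moves, and a greedy rule draws the paths. With
  standard data structures, the same algorithm takes $O(n\log n)$ time.
\end{abstract}

\section{Introduction}

When the points of interest in a map lie close together, there is no room
to write their names next to them. In \emph{boundary labeling}, a model due
to Bekos et al.~\cite{bksw}, the names go into the margin, and a line leads
from each name to its point. These lines should not cross. If the names
occupy one side of the map or two opposite sides, crossings can always be
avoided. For two adjacent sides this is false, and one has to recognize
the solvable instances.

\paragraph{Problem statement.}
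We use the model of Kindermann et al.~\cite{knrssw}. The input consists of
a rectangle $R=[0,W]\times[0,H]$, of $n$ \emph{sites} in its interior, and
of $m\le n$ non-overlapping rectangular \emph{labels} that touch two
adjacent sides of~$R$ from the outside. After a rotation, these are the
bottom and the left side. Each label has a prescribed \emph{port}, a point
other than the origin at which it touches~$R$. As in~\cite{knrssw}, the
input is in general position: no horizontal or vertical line through a site
contains another site, a port, or an edge of a label.

The \emph{leader} (or $po$-leader) between a port and a site consists of
two segments. Its \emph{stem} starts at the port and is orthogonal to the
port's side of~$R$. Its \emph{arm} is parallel to that side and ends at the
site. A \emph{planar solution} is a set of $m$ pairwise disjoint leaders,
one for each port; any port may be joined to any site. The problem
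\textsc{Two-Sided Boundary Labeling with Adjacent Sides} asks us to compute
a planar solution or to report that none exists.

\paragraph{Previous and related work.}
Bekos et al.~\cite{bksw} solved the cases of one side and of two opposite
sides. Benkert et al.~\cite{bhkn} showed how to find a shortest one-sided
solution in $O(n\log n)$ time. For further variants, see the
survey~\cite{bnn}.

The main result of Kindermann et al.~\cite[Theorem~2]{knrssw} is an
algorithm for adjacent sides that needs $O(n^2)$ time and $O(n)$ space.
Their proof first reroutes leaders until an $xy$-monotone curve separates
those of one side from those of the other. It then characterizes the
admissible curves by a \emph{strip condition} and searches for one by a
cubic dynamic program. An interval property of the table makes the running
time quadratic. Linear space is obtained with Hirschberg's
technique~\cite{h}, for which two auxiliary dynamic programs have to be
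made reversible.

Bose et al.~\cite{bckmm} build on the separating curve to minimize the
total leader length in $O(n^3\log n)$ time. They also reduce boundary
labeling to finding independent sets in outerstring graphs, which leads to
an $O(n^6)$-time algorithm. Bose, Mehrabi, and Mondal~\cite{bmm} treat
three and four sides in $O(n^3\log n)$ and $O(n^5)$ time, respectively,
with the quadratic algorithm of~\cite{knrssw} as a subroutine. We know of
no other proof of the quadratic bound and of no earlier subquadratic
algorithm.

\paragraph{Our contribution.}
We characterize the solvable instances by comparing the numbers of sites
and ports in boxes anchored at the origin (Section~\ref{sec:structure}).
The criterion can be read off any planar solution as it stands, and it lets
us draw each leader once and for all. We therefore need neither a
separating curve nor any rerouting. The theorem of Kindermann et al.\ then
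follows from a single scan of a table (Section~\ref{sec:algorithm}). These
two sections contain the whole proof and use no earlier result.

Section~\ref{sec:extensions} collects by-products. We lower the running
time to $O(n\log n)$, also for sliding ports, and we maximize the number of
labeled sites in $O(n\log^2 n)$ time, compared to $O(n^3\log n)$
in~\cite{knrssw}. We do not revisit length minimization or the three- and
four-sided cases.

Several ingredients have precedents. The \emph{valid rectangles}
of~\cite{knrssw} also compare sites with ports in a corner rectangle,
although only on one side of the separating curve, and the proof of Lemma~3
in that paper also serves the sites closest to the labeled side first. Bose
et al.~\cite{bckmm} use corner rectangles that are bounded by stems and
contain equally many sites and ports. Bose, Mehrabi, and Mondal~\cite{bmm}
observe that a solvable rectangle of this kind can be enlarged by a
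one-sided instance. What we add is that a chain of plain counts is both
necessary and sufficient.

\paragraph{Notation.}
Let the bottom ports have $x$-coordinates $a_1<\dots<a_s$, and let the left
ports have $y$-coordinates $b_1<\dots<b_t$, so that $s+t=m$. Set
$a_{s+1}=b_{t+1}=\infty$. For $0\le i\le s$ and $0\le j\le t$, we call
$(i,j)$ the \emph{cell} in \emph{column}~$i$ and \emph{row}~$j$. Its
\emph{box} is
\[
  K(i,j)=[0,a_{i+1})\times[0,b_{j+1}).
\]
The ports in this box are the first $i$ bottom ports and the first $j$ left
ports. We write $N(i,j)$ for the number of sites in $K(i,j)$, and $x(p)$
and $y(p)$ for the coordinates of a point~$p$.

\section{Structure of Planar Solutions}\label{sec:structure}

In this section, we show that an instance is solvable if and only if we can
grow a box from the origin, in one direction at a time, so that after each
step it has enough sites for its ports; see Fig.~\ref{fig:example}.

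\begin{definition}
  A cell $(i,j)$ is \emph{rich} if $N(i,j)\ge i+j$. A \emph{rook path} is a
  sequence of rich cells that starts at $(0,0)$ and in which every step
  increases one coordinate, by any positive amount, and keeps the other. A
  cell is \emph{reachable} if some rook path ends in it.
\end{definition}

Nothing is required of the cells that a step jumps over.

\begin{figure}[tb]
  \centering
  \begin{tikzpicture}[scale=0.55]
    \fill[black!7] (0,0) rectangle (8,7);
    \fill[black!18] (0,0) rectangle (8,3);
    \draw (0,0) rectangle (10,7);
    \draw[thick] (4,0)--(4,1)--(5,1);
    \draw[thick] (2,0)--(2,2)--(7,2);
    \draw[thick] (0,5)--(3,5)--(3,6);
    \draw[thick] (0,3)--(6,3)--(6,4);
    \draw[thick] (8,0)--(8,4.5)--(9,4.5);
    \foreach \x/\y in {5/1,7/2,3/6,6/4,9/4.5} \fill (\x,\y) circle (0.15);
    \foreach \x/\n in {2/1,4/2,8/3} \node[below] at (\x,0) {$a_{\n}$};
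    \foreach \y/\n in {3/1,5/2} \node[left] at (0,\y) {$b_{\n}$};
  \end{tikzpicture}
  \hspace{8mm}
  \begin{tikzpicture}[scale=1.2,stop/.style={circle,draw,inner sep=2pt}]
    \foreach \x/\y/\n in {1/0/-1,3/0/-1,0/1/-1,1/1/-2,2/1/0,3/1/0,0/2/-2,1/2/-2}
      \node at (\x,\y) {$\n$};
    \node[stop] (A) at (0,0) {$0$};
    \node[stop] (B) at (2,0) {$0$};
    \node[stop] (C) at (2,2) {$0$};
    \node[stop] (D) at (3,2) {$0$};
    \draw[->,thick] (A) to[bend left=30] (B);
    \draw[->,thick] (B) to[bend left=30] (C);
    \draw[->,thick] (C) to (D);
    \foreach \x in {0,1,2,3} \node at (\x,-0.7) {\footnotesize $i=\x$};
    \foreach \y in {0,1,2} \node at (-0.9,\y) {\footnotesize $j=\y$};
  \end{tikzpicture}
  \caption{On the right, the values $N(i,j)-i-j$ of an instance and a rook
    path. On the left, the solution that Lemma~\ref{lem:sufficient} builds
    from this path. The boxes $K(2,0)$ and $K(2,2)$ are shaded.}
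  \label{fig:example}
\end{figure}

\begin{lemma}\label{lem:necessary}
  If there is a planar solution, then $(s,t)$ is reachable.
\end{lemma}

\begin{proof}
  Fix a planar solution. Call a cell \emph{closed} if its box contains the
  entire leader of each port in the box. Closed cells are rich, and $(0,0)$
  is closed. Hence it suffices to find a step from any closed cell
  $(i,j)\ne(s,t)$ to another closed cell.

  Call a bottom port \emph{short} if its stem has length less
  than~$b_{j+1}$, and a left port \emph{short} if its stem has length less
  than~$a_{i+1}$. Then bottom port $i+1$ or left port $j+1$ exists and is
  short. Indeed, if only one of them exists, its bound is infinite. If both
  exist and neither is short, their stems meet in the point
  $(a_{i+1},b_{j+1})$.

  By symmetry, assume that bottom port $i+1$ is short. Choose $i'\le s$
  maximal such that the bottom ports $i+1,\dots,i'$ are all short. Their
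  leaders stay below height~$b_{j+1}$, so they could leave $K(i',j)$ only
  through its right side. If $i'=s$, there is no such side. If $i'<s$, then
  bottom port $i'+1$ is not short, so its stem covers that side, and no
  other leader can touch it. The remaining ports of $K(i',j)$ have their
  leaders in $K(i,j)\subseteq K(i',j)$. Thus $(i',j)$ is closed.
\end{proof}

\begin{lemma}\label{lem:sufficient}
  From a rook path to $(s,t)$, a planar solution can be constructed in
  $O(n^2)$ time and $O(n)$ space.
\end{lemma}

\begin{proof}
  A site or port is \emph{free} as long as it has no leader. We follow the
  path. After a step that increases~$i$, we apply the following rule to the
  box~$K$ of the new cell.
  \begin{quote}
    While $K$ contains a free port, take the lowest free site in~$K$ and
    join it to a nearest free port in~$K$.
  \end{quote}
  After a step that increases~$j$, we apply the same rule with ``leftmost''
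  in place of ``lowest''. The boxes are nested, so all leaders drawn so far
  have both ends in~$K$. As the cell is rich, $K$ thus contains at least as
  many free sites as free ports, and the rule never gets stuck. The last
  box contains all ports, so each port receives a leader. Finding one
  leader takes $O(n)$ time.

  It remains to show that a leader~$\lambda$ is disjoint from every later
  leader~$\lambda'$. Let $p$ and~$p'$ be their sites, and let $q$ and~$q'$
  be their ports. By symmetry, assume that $\lambda$ is drawn in the
  box~$K$ after a step that increases~$i$. At that moment $p'$ and~$q'$ are
  free. Moreover, all free ports in~$K$ are bottom ports, because the left
  ports of~$K$ belong to the previous box.

  \textbf{Case 1:} $q'\in K$. Then $\lambda'$ is drawn in the same step,
  and $y(p')>y(p)$. So the arm of~$\lambda'$ lies above~$\lambda$. The stem
  of~$\lambda'$ could meet~$\lambda$ only if $x(q')$ were between $x(q)$
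  and $x(p)$. But then $q'$ would be nearer to~$p$ than $q$ is.

  \textbf{Case 2:} $q'\notin K$. The rectangle
  $Z=\{z\in K : y(z)\le y(p)\}$ contains~$\lambda$. It contains
  neither~$q'$ nor, by the choice of~$p$, the site~$p'$. Since $Z$ is
  anchored at the origin, an axis-parallel segment in~$R$ meets~$Z$ only if
  its lower or left endpoint lies in~$Z$. For the stem of~$\lambda'$, this
  endpoint is~$q'$, so the stem avoids~$Z$. Now both endpoints of the arm
  lie outside~$Z$, so the arm avoids~$Z$ as well.
\end{proof}

\section{Algorithm for Two Adjacent Sides}\label{sec:algorithm}

By Lemmas~\ref{lem:necessary} and~\ref{lem:sufficient}, we only have to
search for a rook path to $(s,t)$. We sort the sites and ports and then
scan the rows $j=0,\dots,t$, each in the order $i=0,\dots,s$. On entering
row~$j$, we compute $N(0,j),\dots,N(s,j)$ in $O(n)$ time, by passing over
the sites and bottom ports from left to right and counting the sites below
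height~$b_{j+1}$. These numbers overwrite those of the previous row.

For every row and every column, we store only the \emph{first} reachable
cell that we find in it, beginning with $(0,0)$ for row~$0$ and column~$0$.
Any other cell is reachable if and only if it is rich and, when the scan
arrives there, its row or its column already has a stored cell. This test
takes constant time, so the scan needs $O(n^2)$ time and $O(n)$ space.

If $(s,t)$ is not reachable, there is no planar solution. Otherwise, we
trace a rook path backwards from $(s,t)$. For each reachable cell other
than $(0,0)$, the cell stored for its row or the one stored for its column
comes strictly earlier and can serve as its predecessor. After at most $m$
steps we arrive at $(0,0)$, and Lemma~\ref{lem:sufficient} yields the
leaders. This proves the theorem.

\begin{theorem}[Kindermann et al.~\cite{knrssw}]\label{thm:main}
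  For an instance of \textsc{Two-Sided Boundary Labeling with Adjacent
  Sides} with $n$ sites and $m\le n$ labels, $O(n^2)$ time and $O(n)$ space
  suffice to compute a planar solution or to determine that none exists.
\end{theorem}

\section{Extensions}\label{sec:extensions}

We now speed up the algorithm and apply the criterion to two variants
studied in~\cite{knrssw}.

\subsection{Near-Linear Running Time}

The scan stores only $O(n)$ cells, and we can find them without visiting
the others. We \emph{mark} a column when a cell is stored for it, so
column~$0$ is marked from the start. The first reachable cell of a row is
its first rich cell in a marked column; if there is no such cell, the row
has no reachable cell. All rich cells to the right of that cell are
reachable, and we need to visit only those in unmarked columns.

For the current row~$j$, we keep the values $N(i,j)-i-j$ in two arrays
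indexed by~$i$, one for the marked and one for the unmarked columns. Unused
entries are~$-\infty$. We need to add a number to a suffix of an array, to
read or overwrite an entry, and to find the first non-negative entry from a
given index on. Each operation takes $O(\log n)$ time in a balanced binary
tree over the array, in which every node holds an offset that applies to
its whole subtree, together with the maximum entry of that subtree (not
counting the offsets of higher nodes).

We set up row~$0$ directly. To advance from row $j-1$ to row~$j$, we
subtract~$1$ from all entries. Then, for each site~$p$ with
$b_j\le y(p)<b_{j+1}$, we add~$1$ to the suffix of columns~$i$ with
$a_{i+1}>x(p)$. One search among the marked columns gives the first
reachable cell of the row. Repeated searches among the unmarked columns to
its right give the columns to be marked, whose values we move to the other
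array. Every row, column, and site causes $O(1)$ operations, so the scan
takes $O(n\log n)$ time.

To draw the leaders, we keep the free ports of the current box $K(i,j)$ in
a balanced search tree. We also keep the free sites~$p$ with
$x(p)<a_{i+1}$ in a search tree ordered by $y$-coordinate. Whenever the box
contains a free site, the minimum of this tree is the lowest one. A
symmetric tree provides the leftmost one. Since $i$ and~$j$ only grow, each
site or port enters and leaves each tree at most once.

\begin{theorem}\label{thm:fast}
  The running time in Theorem~\ref{thm:main} can be reduced to
  $O(n\log n)$, still with $O(n)$ space.
\end{theorem}

\subsection{Sliding Ports}

Suppose that each port may be chosen anywhere on the segment in which its
label touches~$R$. Kindermann et al.~\cite[Lemma~6]{knrssw} showed that one
may fix it at the end farthest from the origin. This also follows from our
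criterion. The proof of Lemma~\ref{lem:necessary} does not use general
position, so a planar solution with any choice of ports yields a rook path
to $(s,t)$. Moving the ports to the far ends preserves their order and only
enlarges the boxes. Rich cells therefore stay rich, and
Lemma~\ref{lem:sufficient} applies.

\begin{theorem}
  The bounds of Theorem~\ref{thm:fast} also hold for sliding ports.
\end{theorem}

\subsection{Labeling as Many Sites as Possible}

If there is no planar solution, we want to delete as few labels as possible
to obtain one. As in~\cite{knrssw}, we use binary search and the idea that
labels near the origin are the least useful. Here, however, a single test
per search step is enough. For $0\le k\le m$, let $I_k$ be the given
instance with $k$ dummy sites added in $K(0,0)$, inside~$R$ and in general
position. A cell $(i,j)$ is rich in~$I_k$ if and only if
$N(i,j)+k\ge i+j$.

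\begin{lemma}
  The given instance can be made solvable by deleting at most $k$ labels if
  and only if $I_k$ has a planar solution.
\end{lemma}

\begin{proof}
  Given a planar solution of~$I_k$, delete the labels joined to dummy
  sites. Conversely, suppose that deleting $u$ bottom labels and $v$ left
  labels, with $u+v\le k$, leaves a solvable instance. By
  Lemma~\ref{lem:necessary}, that instance has a rook path to $(s-u,t-v)$.
  The box of its cell $(i,j)$ is contained in $K(i+u,j+v)$. Hence shifting
  the path by $(u,v)$ gives cells that are rich in~$I_k$ and lead from
  $(u,v)$ to $(s,t)$. The cells $(0,0)$ and $(u,0)$ are rich in~$I_k$, too.
  So $(s,t)$ is reachable in~$I_k$, and Lemma~\ref{lem:sufficient} applies.
\end{proof}

A binary search for the smallest such~$k$ applies Theorem~\ref{thm:fast} to
$O(\log n)$ instances with at most $2n$ sites each.

\begin{theorem}
  For labels on two adjacent sides, a largest set of pairwise disjoint
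  leaders can be computed in $O(n\log^2 n)$ time and $O(n)$ space.
\end{theorem}

\section{Conclusion}

Whether an instance with labels on two adjacent sides is solvable depends
only on which of its corner boxes contain at least as many sites as ports.
This gives a short proof of the theorem of Kindermann et al.\ and an
$O(n\log n)$-time algorithm. Our construction makes no attempt to keep the
leaders short. We leave open whether rook paths help with length
minimization, and whether a similar criterion exists for three or four
sides.

\end{document}
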